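\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cN}{{\cal N}}
\newcommand{\pf}{\noindent{\em Proof. }}
\newcommand{\eop}{\hfill$//$\medskip}

\title{Sharp Hardy--Sobolev inequalities and heat kernel estimates\\ for arbitrary attractive potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V\geq 0$ be any potential on $\R^N$, $N\geq 3$, for which $-\Delta-V$ has a supersolution $h\geq 1$. We prove that the corresponding Hardy inequality admits a critical Sobolev remainder with weight $h^{-2(N-1)/(N-2)}$ and with the Euclidean Sobolev constant. Neither the constant nor the exponent can be improved. The proof rests on a sharp isoperimetric inequality valid for every superharmonic density. We apply it to heat kernels and to the number of bound states.
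\end{abstract}

\section{Introduction}

We study the operator $-\Delta-V$ on $\R^N$, $N\geq 3$, for attractive potentials of arbitrary shape, which may be as singular as Hardy's inequality permits. We look for one Sobolev inequality that covers all of them and keeps the Euclidean constant, and for the heat kernel estimates that come with it. Throughout we write
\[
q=\frac{2N}{N-2},\qquad Q_V(u)=\int\bigl(|\nabla u|^2-Vu^2\bigr)dx ,
\]
and $S_N$ denotes the best constant in the Sobolev inequality $\|\nabla u\|_2^2\geq S_N\|u\|_q^2$.

The model case is $V=((N-2)/2)^2|x|^{-2}$ on a bounded domain $\Omega$ containing the origin. Brezis and V\'azquez \cite{BV} found that $Q_V$ then controls every subcritical Lebesgue norm, although it does not control the critical one. Filippas and Tertikas \cite{FT} restored the critical exponent by means of a weight:
\begin{equation}
Q_V(u)\geq c\Bigl(\int_\Omega |u|^{q}\Bigl(1+\log\frac{D}{|x|}\Bigr)^{-\frac{2(N-1)}{N-2}}dx\Bigr)^{2/q},\qquad D=\sup_\Omega|x|.
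\label{ft}
\end{equation}
Barbatis, Filippas and Tertikas \cite{BFT}, whose work is our starting point, proved inequalities of this kind for several families of radial potentials on $\R^N$. They deduced heat kernel bounds of the form
\begin{equation}
K(t,x,y)\leq c\,t^{-N/2}\phi(x)\phi(y),
\label{bft}
\end{equation}
with $\phi$ a positive solution, and so extended to the critical coupling the estimates of Milman and Semenov \cite{MS}. Two-sided bounds were later obtained for potentials whose positive solutions have known asymptotics \cite{FMT,IKO}. Adimurthi, Filippas and Tertikas \cite{AFT} showed that the best constant in (\ref{ft}) is $(N-2)^{-2(N-1)/N}S_N$, which equals $S_N$ only for $N=3$. For the half-space counterpart of this coincidence see \cite{BFL}.

All these results use the particular form of the potential. For a general subcritical operator, Pinchover and Tintarev \cite{PT} proved that a critical Sobolev inequality holds with some weight, which is not explicit.

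We call $(V,h)$ an {\em admissible pair} if $V\geq 0$ is measurable, $h\geq 1$ is superharmonic on $\R^N$, and $-\Delta h\geq Vh$ in the sense of distributions. Such an $h$ exists exactly when the gauge $\sum_{n\geq 0}((-\Delta)^{-1}V)^n1$ is not identically infinite, and the gauge is then the smallest choice. No symmetry is required, and $V$ may have infinitely many critical singularities, isolated or not. Our main result, Theorem \ref{thm:main}, states that {\em every} admissible pair satisfies
\begin{equation}
\int_{\R^N}\bigl(|\nabla u|^2-Vu^2\bigr)dx\;\geq\; S_N\Bigl(\int_{\R^N}|u|^{\frac{2N}{N-2}}\,h^{-\frac{2(N-1)}{N-2}}dx\Bigr)^{\frac{N-2}{N}} .
\label{main}
\end{equation}
The exponent $2(N-1)/(N-2)$, familiar from (\ref{ft}), turns out to be a universal threshold. If the weight is replaced by $h^{-\gamma}$, the inequality holds for all admissible pairs with some positive constant if and only if $\gamma>N/(N-2)$; this part is elementary. It holds with the constant $S_N$ if and only if $\gamma\geq 2(N-1)/(N-2)$. Moreover, the last condition is necessary for each individual admissible potential $0\not\equiv V\in C_c^\infty(\R^N)$, with $h$ its gauge. See Theorem \ref{thm:opt}.

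Behind (\ref{main}) lies a geometric statement, Theorem \ref{thm:iso}. For every superharmonic $h\geq 1$ and every smooth bounded set $E$,
\begin{equation}
\int_{\partial E}h^{\frac{N-1}{N-2}}dS\;\geq\; N\omega_N^{1/N}\Bigl(\int_E h^{\frac{2}{N-2}}dx\Bigr)^{\frac{N-1}{N}},
\label{iso}
\end{equation}
where $\omega_N$ is the volume of the unit ball. In dimension three both densities equal $h^2$. Thus the weighted space $(\R^3,h^2dx)$, to which $-\Delta-V$ is transferred by the substitution $u=hw$, always satisfies the Euclidean isoperimetric inequality with the Euclidean constant. The closest sharp weighted isoperimetric inequalities known to us concern radial powers \cite{ABC} or homogeneous concave weights in cones \cite{CRS}.

For $N=3$ it follows that (\ref{bft}) holds with $\phi=h$ and with the free constant $c=(4\pi)^{-3/2}$. In every dimension we obtain the constant $(4\pi)^{-N/2}$ for a class of potentials that allows any number of critical poles, and also for a time change of $-\Delta-V$ with general $V$; see Theorem \ref{thm:heat}. For $N\geq 4$ the time change cannot be removed (Proposition \ref{prop:dom}).

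In dimension three our method also bounds the form of $-\Delta-V$ from below by that of the free Laplacian in new coordinates. As a result, the number of negative eigenvalues of $-\Delta-V-W$ is at most $L_3\int W^{3/2}h^2dx$, where $L_3$ is the best constant in the free Cwikel--Lieb--Rozenblum inequality (Theorem \ref{thm:clr}). The comparison theorem of Frank, Simon and Weidl \cite{FSW} requires $h$ to be bounded and gives the factor $(\sup h/\inf h)^3$ in place of the weight $h^2$.

Two limitations should be stated. First, for a specific potential a larger weight may be available with a smaller constant; in particular (\ref{ft}) does not follow from (\ref{main}). Second, our sharp constants require a supersolution on all of $\R^N$. When it is defined only on a domain we obtain the inequalities with smaller constants, and we do not know whether $S_N$ persists.

Section 2 contains the isoperimetric inequalities. In Section 3 we prove (\ref{main}) and its optimality. Section 4 is devoted to heat kernels and Section 5 to bound states.

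\section{Two isoperimetric inequalities}

By a {\em smooth set} we mean a bounded open set with $C^\infty$ boundary. We put $c_N=N\omega_N^{1/N}$ and write $B_r$ for the ball of radius $r$ centered at zero. Superharmonic functions are lower semicontinuous and not identically $+\infty$; their surface integrals may be infinite. We recall from \cite{AG} that a nonnegative superharmonic function on $\R^N$ has the form
\begin{equation}
g(x)=\inf g+\int|x-a|^{2-N}d\mu(a),\qquad \mu\geq 0,
\label{riesz}
\end{equation}
and that its average over $B_r$ tends to $\inf g$ as $r\to\infty$. We fix radial nonnegative mollifiers $\eta_j$ supported in $B_{1/j}$. Then $\eta_j*g\leq g$, and $\eta_j*g\to g$ everywhere.

\subsection{Coulomb densities}

We call $k$ a {\em Coulomb function} if $k\not\equiv\infty$ and
\[
k(x)=1+\int\frac{d\mu(a)}{|x-a|}
\]
for some measure $\mu\geq 0$ on $\R^N$. For $N=3$ these are exactly the superharmonic functions with infimum one. The map in the next lemma is of a type used by Kovalev, Maldonado and Wu \cite{KMW} to construct quasiconformal mappings. What matters here is that its Jacobian dominates its distortion of area, with constant one.

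\begin{lemma}
Let $0\leq\rho\in C_c^\infty(\R^N)$ and set
\[
k(x)=1+\int\frac{\rho(a)}{|x-a|}\,da,\qquad \Phi(x)=x+\int\frac{x-a}{|x-a|}\,\rho(a)\,da .
\]
Then $\Phi$ is a smooth diffeomorphism of $\R^N$. The matrix $D\Phi(x)$ is symmetric, its eigenvalues lie in $[1,k(x)]$, and $\det D\Phi\geq k^{N-1}$.
\label{lem:map}
\end{lemma}

\pf Both $k$ and $\Phi$ are smooth, and differentiation gives
\[
D\Phi=kI-M,\qquad M(x)=\int\frac{(x-a)\otimes(x-a)}{|x-a|^3}\,\rho(a)\,da .
\]
The eigenvalues $m_1,\ldots,m_N$ of $M$ are nonnegative and their sum is $k-1$. Hence $1\leq k-m_i\leq k$, and
\[
\det D\Phi=k^N\prod_{i=1}^N\Bigl(1-\frac{m_i}{k}\Bigr)\geq k^N\Bigl(1-\sum_{i=1}^N\frac{m_i}{k}\Bigr)=k^{N-1}.
\]
Since $D\Phi\geq I$, we have $(\Phi(x)-\Phi(y))\cdot(x-y)\geq|x-y|^2$. So $\Phi$ is an injective and proper local diffeomorphism, and therefore a diffeomorphism onto $\R^N$. \eop

\begin{theorem}
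For every Coulomb function $k$ and every smooth set $E$,
\begin{equation}
\int_{\partial E}k^{N-1}dS\geq c_N\Bigl(\int_Ek^{N-1}dx\Bigr)^{\frac{N-1}{N}}.
\label{coul}
\end{equation}
\label{thm:coul}
\end{theorem}

\pf Suppose first that $k$ is as in Lemma \ref{lem:map}. The map $\Phi$ multiplies $(N-1)$-dimensional area by at most $k^{N-1}$ and volume by at least $k^{N-1}$. So (\ref{coul}) follows from the classical isoperimetric inequality for $\Phi(E)$.

In general, let $k_j$ correspond to $\rho_j=\eta_j*(1_{B_j}\mu)$. Since $|x|^{-1}$ is superharmonic for $N\geq 3$, we have $k_j\leq k$, and $k_j\to k$ everywhere by Fatou's lemma. We apply (\ref{coul}) to $k_j$, bound $k_j$ by $k$ on the left, and use Fatou's lemma on the right. \eop

\subsection{Superharmonic densities}

For $N\geq 4$ the Newtonian kernel is too singular for the preceding construction. We use instead an inequality of Hermite--Hadamard type. Such inequalities have been studied for subharmonic functions on convex domains; see \cite{L} and the references there. For superharmonic functions on $\R^N$ no convexity is needed.

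\begin{lemma}
Let $g\geq 0$ be superharmonic on $\R^N$ and let $E$ be a smooth set with $|E|=\omega_NR^N$. Then
\begin{equation}
\int_Eg\,dx\leq\frac R2\int_{\partial E}g\,dS .
\label{hh}
\end{equation}
Equality holds for $E=B_R$ and $g=|x|^{2-N}$.
\label{lem:hh}
\end{lemma}

\pf For constant $g$ the inequality follows from $|\partial E|\geq N\omega_NR^{N-1}$. By (\ref{riesz}), Tonelli's theorem and a translation, it remains to treat $g=|x|^{2-N}$.

Let $v(s)=|E\cap B_s|=\omega_Nr(s)^N$, and let $p(s)$ be the area of $\partial E\cap\overline{B_s}$. For almost every $s$ the area of $E\cap\partial B_s$ is $v'(s)$. The isoperimetric inequality for $E\cap B_s$ therefore gives
\[
N\omega_Nr(s)^{N-1}\leq p(s)+v'(s).
\]
We multiply by $r(s)$ and use both $r(s)\leq R$ and $r(s)\leq s$, obtaining
\[
Nv(s)\leq R\,p(s)+s\,v'(s).
\]
Now we multiply by $(N-2)s^{1-N}$ and integrate over $(0,\infty)$. Since $|x|^{2-N}=(N-2)\int_{|x|}^\infty s^{1-N}ds$, the result is
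\[
N\int_E|x|^{2-N}dx\leq R\int_{\partial E}|x|^{2-N}dS+(N-2)\int_E|x|^{2-N}dx .
\]
The volume integral is finite, and (\ref{hh}) follows. The case of equality is a direct computation. \eop

\begin{proposition}
For every superharmonic $g\geq 0$ on $\R^N$ and every smooth set $E$,
\begin{equation}
\int_{\partial E}\bigl(1+(N-1)g\bigr)dS\geq c_N\Bigl(\int_E(1+2g)\,dx\Bigr)^{\frac{N-1}{N}}.
\label{lin}
\end{equation}
\label{prop:lin}
\end{proposition}

\pf Let $|E|=\omega_NR^N$ and write $\int_{\partial E}g\,dS=N\omega_NR^{N-1}y$. We may assume that $y<\infty$. By Lemma \ref{lem:hh},
\[
\int_E(1+2g)\,dx\leq\omega_NR^N(1+Ny).
\]
By the classical isoperimetric inequality, the left-hand side of (\ref{lin}) is at least $N\omega_NR^{N-1}(1+(N-1)y)$. It remains to note that $(1+(N-1)y)^{N/(N-1)}\geq 1+Ny$, by Bernoulli's inequality. \eop

\begin{theorem}
Let $N\geq 3$ and let $h\geq 1$ be superharmonic on $\R^N$. Then {\rm(\ref{iso})} holds for every smooth set $E$.
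\label{thm:iso}
\end{theorem}

\pf If $N=3$, we apply Theorem \ref{thm:coul} to $k=h/\inf h$ and use $\inf h\geq 1$. If $N\geq 4$, we apply Proposition \ref{prop:lin} to $g=(h-1)/(N-2)$. Since $\frac{N-1}{N-2}\geq 1\geq\frac{2}{N-2}$, Bernoulli's inequality gives
\[
h^{\frac{N-1}{N-2}}\geq 1+(N-1)g,\qquad h^{\frac{2}{N-2}}\leq 1+2g,
\]
and (\ref{iso}) follows. \eop

\noindent{\bf Remark.} The exponents are those of a single pole. If $h=1+m|x|^{2-N}$, the map $x\mapsto h^{1/(N-2)}x$ multiplies the area of centered spheres by $h^{(N-1)/(N-2)}$ and has Jacobian $h^{2/(N-2)}$.

\section{Hardy--Sobolev inequalities}

\subsection{Auxiliary results}

All functions are real valued. We shall often use the ground state identity: if $\phi\in C^2(\Omega)$ is positive and $w\in C^1_c(\Omega)$, then
\begin{equation}
Q_V(\phi w)=\int_\Omega\phi^2|\nabla w|^2dx+\int_\Omega\phi\,(-\Delta\phi-V\phi)\,w^2dx .
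\label{gs}
\end{equation}
The first lemma is a two-density form of the classical symmetrization argument; cf.\ \cite{T}.

\begin{lemma}
Let $a,b$ be positive continuous functions on an open set $\Omega\subset\R^N$. Assume that
\begin{equation}
\int_{\partial E}a\,dS\geq c_N\Bigl(\int_Eb\,dx\Bigr)^{\frac{N-1}{N}}
\label{ab}
\end{equation}
for all smooth sets $E$ with $\overline E\subset\Omega$. Given $w\in C_c^\infty(\Omega)$, let $w^*$ be the radial nonincreasing function on $\R^N$ with $|\{w^*>s\}|=\int_{\{|w|>s\}}b\,dx$ for all $s>0$. Then $w^*\in H^1(\R^N)$ and
\begin{equation}
\int_{\R^N}|\nabla w^*|^2dx\leq\int_\Omega\frac{a^2}{b}\,|\nabla w|^2dx .
\label{ps}
\end{equation}
\label{lem:ps}
\end{lemma}

\pf Write $w^*(x)=F(\omega_N|x|^N)$ and $I(\sigma)=c_N\sigma^{(N-1)/N}$. For $0<\sigma_1<\sigma_2$ let $A=\{F(\sigma_2)<|w|<F(\sigma_1)\}$. Then $\int_Ab\,dx\leq\sigma_2-\sigma_1$. By Sard's theorem and (\ref{ab}), we have $\int_{\{|w|=s\}}a\,dS\geq I(\sigma_1)$ for almost every $s\in(0,F(\sigma_1))$. The coarea formula and the Cauchy--Schwarz inequality give
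\[
I(\sigma_1)\bigl(F(\sigma_1)-F(\sigma_2)\bigr)\leq\int_Aa|\nabla w|\,dx\leq(\sigma_2-\sigma_1)^{1/2}\Bigl(\int_A\frac{a^2}{b}|\nabla w|^2dx\Bigr)^{1/2}.
\]
The middle term is at most $C(\sigma_2-\sigma_1)$, so $F$ is locally Lipschitz on $(0,\infty)$. We square the inequality, divide by $\sigma_2-\sigma_1$, and sum over the intervals of a partition; the corresponding sets $A$ are disjoint. As the mesh tends to zero, Fatou's lemma shows that $\int_0^\infty I^2(F')^2d\sigma$ is at most the right-hand side of (\ref{ps}). This integral equals $\int|\nabla w^*|^2dx$. Finally, $w^*$ is bounded and compactly supported, so it lies in $H^1(\R^N)$. \eop

Let $G=(-\Delta)^{-1}$. We call a pair {\em regular} if $h=1+G\rho$ and $V=\rho/h$ for some $0\leq\rho\in C_c^\infty(\R^N)$. In that case $h$ is smooth and bounded, and $-\Delta h=Vh$.

\begin{lemma}
For every admissible pair $(V,h)$ there are regular pairs $(V_j,h_j)$ with $h_j\leq h$ and $\liminf V_j\geq V$ almost everywhere.
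\label{lem:app}
\end{lemma}

\pf The function $Vh$ is locally integrable, and $1+G(Vh)\leq h$ by (\ref{riesz}). Choose $\chi_j\in C_c^\infty(\R^N)$ with $0\leq\chi_j\leq 1$ and $\chi_j=1$ on $B_j$, and put $\rho_j=\chi_j\cdot(\eta_j*(Vh))$. Then
\[
h_j=1+G\rho_j\leq 1+\eta_j*G(Vh)\leq 1+G(Vh)\leq h .
\]
Consequently $V_j=\rho_j/h_j\geq\rho_j/h$, and $\rho_j/h\to V$ almost everywhere. \eop

The last lemma is elementary and holds on any domain, but does not give the sharp constant. It uses the supersolution construction of Hardy weights; cf.\ \cite{DFP}.

\begin{lemma}
Let $f\in C^2(\Omega)$ be positive and superharmonic, and let $0\leq\alpha<1/2$. Then for $w\in C_c^1(\Omega)$,
\[
\int_\Omega f^{2\alpha}|\nabla w|^2dx\geq(1-2\alpha)^2S_N\Bigl(\int_\Omega f^{\alpha q}|w|^qdx\Bigr)^{2/q}.
\]
\label{lem:el}
\end{lemma}

\pf Set
\[
P_\alpha=\frac{-\Delta f^\alpha}{f^\alpha}=\alpha(1-\alpha)\frac{|\nabla f|^2}{f^2}+\alpha\,\frac{-\Delta f}{f}.
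\]
Since $\alpha\leq 2\alpha(1-\alpha)$, we have $P_\alpha\leq 4\alpha(1-\alpha)P_{1/2}$. By (\ref{gs}) with $\phi=f^{1/2}$, we have $\int P_{1/2}u^2\leq\int|\nabla u|^2$ for all $u\in C^1_c(\Omega)$. Taking $u=f^\alpha w$ and using (\ref{gs}) again, we find
\[
\int f^{2\alpha}|\nabla w|^2dx=Q_{P_\alpha}(u)\geq(1-2\alpha)^2\int|\nabla u|^2dx .
\]
The Sobolev inequality completes the proof. \eop

\subsection{The main inequality}

We set $\gamma_*=2(N-1)/(N-2)$.

\begin{theorem}
Let $N\geq 3$ and let $(V,h)$ be an admissible pair. Then
\[
Q_V(u)\geq S_N\Bigl(\int_{\R^N}|u|^q\,h^{-\gamma_*}dx\Bigr)^{2/q},\qquad u\in C_c^\infty(\R^N).
\]
\label{thm:main}
\end{theorem}

\pf Assume first that the pair is regular, and put $w=u/h$. By Theorem \ref{thm:iso}, Lemma \ref{lem:ps} applies with $a=h^{(N-1)/(N-2)}$ and $b=h^{2/(N-2)}$. For these densities $a^2/b=h^2$. Hence
\begin{equation}
Q_V(u)=\int h^2|\nabla w|^2dx\geq\int|\nabla w^*|^2dx\geq S_N\|w^*\|_q^2=S_N\Bigl(\int|w|^qh^{\frac{2}{N-2}}dx\Bigr)^{2/q}.
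\label{wsob}
\end{equation}
This is the assertion, because $q-2/(N-2)=\gamma_*$.

For a general pair we take $(V_j,h_j)$ from Lemma \ref{lem:app}. Since $h_j\leq h$,
\[
\int|\nabla u|^2dx\geq\int V_ju^2dx+S_N\Bigl(\int|u|^qh^{-\gamma_*}dx\Bigr)^{2/q},
\]
and we let $j\to\infty$ using Fatou's lemma. \eop

\noindent{\bf Examples. 1.} Let $V_\epsilon$ be one of the potentials of \cite{BFT} that are critical at the origin and of short range at infinity, with $\epsilon$ below the threshold $\epsilon_0$ found there. The positive solution $\psi$ constructed in that paper decreases to a positive limit $l$, so $(V_\epsilon,\psi/l)$ is admissible.

\noindent{\bf 2.} If $g=\sum_j m_j|x-a_j|^{2-N}$ is a finite sum with $m_j>0$, then $h=(1+g)^{1/2}$ and $V=|\nabla g|^2/(4(1+g)^2)$ form an admissible pair. This potential has the critical Hardy singularity at every $a_j$, and the constant in Theorem \ref{thm:main} is insensitive to the number and position of the poles.

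\subsection{Optimality}

For $\gamma>0$ consider the inequality
\begin{equation}
Q_V(u)\geq S\Bigl(\int_{\R^N}|u|^qh^{-\gamma}dx\Bigr)^{2/q},\qquad u\in C_c^\infty(\R^N),
\label{gam}
\end{equation}
and let $S_N(\gamma)$ be the largest $S$ for which it holds for all admissible pairs.

\begin{theorem}
{\rm(i)} If $(V,h)$ is admissible and $\inf h=1$, then {\rm(\ref{gam})} fails for every $S>S_N$ and every $\gamma$.

\noindent{\rm(ii)} If $(V,h)$ is regular and $V\not\equiv 0$, then {\rm(\ref{gam})} with $S=S_N$ fails for every $\gamma<\gamma_*$.

\noindent{\rm(iii)} We have
\[
\begin{array}{ll}
S_N(\gamma)=0 & \mbox{for }\gamma\leq\frac{N}{N-2},\\[1mm]
0<S_N(\gamma)<S_N & \mbox{for }\frac{N}{N-2}<\gamma<\gamma_*,\\[1mm]
S_N(\gamma)=S_N & \mbox{for }\gamma\geq\gamma_* .
\end{array}
\]
\label{thm:opt}
\end{theorem}

\pf (i) By the remark after (\ref{riesz}), $h(\lambda\,\cdot)\to 1$ in $L^1_{loc}$ as $\lambda\to\infty$. We test (\ref{gam}) with $u(x/\lambda)$, drop the term containing $V$, and let $\lambda\to\infty$. This gives $\|\nabla u\|_2^2\geq S\|u\|_q^2$, so $S\leq S_N$.

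(ii) Put $\beta=q-\gamma$, so that $\beta>q/N$. With $u=hw$, inequality (\ref{gam}) becomes
\begin{equation}
\int h^2|\nabla w|^2dx\geq S_N\Bigl(\int h^\beta|w|^qdx\Bigr)^{2/q}.
\label{beta}
\end{equation}
As $h$ is bounded, this would extend by density to $w(x)=U(x/\lambda)$, where $U=(1+|x|^2)^{-(N-2)/2}$ is the Sobolev extremal \cite{T}. From $-\Delta U=N(N-2)U^{q-1}$ and from
\[
\int_0^\infty\frac{r\,dr}{(1+r^2)^N}=\frac1{2(N-1)},\qquad\int_0^\infty\frac{r^3\,dr}{(1+r^2)^N}=\frac1{2(N-1)(N-2)},
\]
we obtain
\[
\theta:=\frac{\int|x|^{2-N}U^qdx}{\int U^qdx}=N\,\frac{\int|x|^{2-N}|\nabla U|^2dx}{\int|\nabla U|^2dx}.
\]
The function $g=h-1$ is bounded, $0\leq g\leq C|x|^{2-N}$, and $|x|^{N-2}g\to m>0$ at infinity. With $\epsilon=m\lambda^{2-N}$, dominated convergence gives, as $\lambda\to\infty$,
\begin{align*}
\int h(\lambda x)^2|\nabla U|^2dx&=\Bigl(1+\frac{2\theta}{N}\epsilon+o(\epsilon)\Bigr)\int|\nabla U|^2dx,\\
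\int h(\lambda x)^\beta U^qdx&=\bigl(1+\beta\theta\epsilon+o(\epsilon)\bigr)\int U^qdx .
\end{align*}
The quotient associated with (\ref{beta}) therefore equals
\[
S_N\Bigl(1+2\theta\Bigl(\frac1N-\frac\beta q\Bigr)\epsilon+o(\epsilon)\Bigr),
\]
which is less than $S_N$ for large $\lambda$.

(iii) The case $\gamma\geq\gamma_*$ follows from Theorem \ref{thm:main} and (i).

Let $N/(N-2)<\gamma<\gamma_*$. Then $S_N(\gamma)<S_N$ by (ii). Also, $\alpha=1-\gamma/q$ lies in $(0,1/2)$. For a regular pair, Lemma \ref{lem:el} with $f=h$ and the bound $h^2\geq h^{2\alpha}$ give (\ref{gam}) with $S=(1-2\alpha)^2S_N$. Lemma \ref{lem:app} extends this to all admissible pairs, as in the proof of Theorem \ref{thm:main}.

Finally, let $\gamma\leq N/(N-2)$. For $\delta>0$ we use the superharmonic function
\begin{equation}
h_\delta=1+(\delta^2+|x|^2)^{-\frac{N-2}{2}}
\label{hd}
\end{equation}
and $V=-\Delta h_\delta/h_\delta$. Fix $\zeta\in C_c^\infty(B_2)$ with $0\leq\zeta\leq 1$ and $\zeta=1$ on $B_1$, and let $u=h_\delta\zeta$. As $\delta\to 0$, the energy $Q_V(u)=\int h_\delta^2|\nabla\zeta|^2$ stays bounded. On the other hand $\int h_\delta^{q-\gamma}\zeta^q\to\infty$, because $(q-\gamma)(N-2)\geq N$. \eop

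\noindent{\bf Remark.} The argument giving the constant $(1-2\alpha)^2S_N$ applies on any domain on which $h\geq 1$ is a $C^2$ supersolution. At $\gamma=\gamma_*$ it yields $(1-2/N)^2S_N$.

\section{Heat kernel estimates}

Let $\Omega\subset\R^N$ be open and let $V\in L^\infty_{loc}(\Omega)$. Singular points of $V$ are treated by removing them from $\Omega$, and $V$ may now change sign. We assume that there is a positive $\phi\in C^2(\Omega)$ with $-\Delta\phi\geq V\phi$ in $\Omega$.

Given a positive continuous function $m$ on $\Omega$, let $H$ be the Friedrichs extension of $m^{-1}(-\Delta-V)$ from $C_c^\infty(\Omega)$ in $L^2(\Omega,m\,dx)$. We write $K(t,x,y)$ for the kernel of $e^{-tH}$ with respect to $m\,dx$. When $m=1$ this is the usual Dirichlet heat kernel of $-\Delta-V$. Kernel bounds are understood almost everywhere.

The substitution $u=\phi w$ makes $H$ unitarily equivalent to an operator $H_\phi$ on $L^2(\Omega,m\phi^2dx)$. Its form $\cE$ is the closure of the right-hand side of (\ref{gs}) on $C_c^\infty(\Omega)$. This is a Dirichlet form, and $K(t,x,y)=\phi(x)\phi(y)K_\phi(t,x,y)$.

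\begin{lemma}
Suppose that {\rm(\ref{ab})} holds with $b=m\phi^2$ and $a^2=b\phi^2$. Then
\begin{equation}
K(t,x,y)\leq(4\pi t)^{-N/2}\phi(x)\phi(y),\qquad t>0,\ x,y\in\Omega .
\label{free}
\end{equation}
\label{lem:heat}
\end{lemma}

\pf By Lemma \ref{lem:ps} we have $\|\nabla w^*\|_2^2\leq\cE(w)$ for $w\in C_c^\infty(\Omega)$. Rearrangement is a contraction from $L^2(b\,dx)$ to $L^2(\R^N)$, so by lower semicontinuity the same holds on the whole form domain. We apply the sharp Euclidean logarithmic Sobolev inequality \cite[Theorem 8.14]{LL} to $w^*$. For $\int w^2b\,dx=1$ and every $\tau>0$ it gives
\begin{equation}
\int w^2\log w^2\;b\,dx\leq\tau\,\cE(w)-\frac N2\log(\pi e^2\tau).
\label{lsi}
\end{equation}

It is known that (\ref{lsi}) implies $K_\phi\leq(4\pi t)^{-N/2}$; see \cite[Section 2.2]{D} and \cite{BCL}. We recall the computation. Let $f_s=e^{-sH_\phi}f$ with $f\geq 0$, and let $p(s)=2t/(t-s)$ for $0\leq s<t$. With norms taken in $L^p(b\,dx)$ and $w=f_s^{p/2}/\|f_s^{p/2}\|_2$, one has
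\[
\frac{d}{ds}\log\|f_s\|_{p(s)}\leq\frac{p'}{p^2}\Bigl(\int w^2\log w^2\;b\,dx-\frac{4(p-1)}{p'}\,\cE(w)\Bigr).
\]
Here $p'/p^2=1/(2t)$ and $4(p-1)/p'=2(t^2-s^2)/t$. Taking the latter as $\tau$ in (\ref{lsi}) and integrating, we find
\[
\log\frac{\|f_t\|_\infty}{\|f\|_2}\leq-\frac{N}{4t}\int_0^t\log\frac{2\pi e^2(t^2-s^2)}{t}\,ds=-\frac N4\log(8\pi t).
\]
Hence $\|e^{-tH_\phi}\|_{1\to\infty}\leq\|e^{-tH_\phi/2}\|_{2\to\infty}^2\leq(4\pi t)^{-N/2}$. \eop

\begin{theorem}
Estimate {\rm(\ref{free})} holds in each of the following cases.

\noindent{\rm(i)} $m=1$, and $\phi$ is the restriction to $\Omega$ of $k^{(N-1)/2}$ for a Coulomb function $k$.

\noindent{\rm(ii)} $\phi$ is the restriction to $\Omega$ of a superharmonic function $h\geq 1$ on $\R^N$, and $m=h^{-2(N-3)/(N-2)}$.

\noindent For $N=3$ we have $m=1$ in both cases.
\label{thm:heat}
\end{theorem}

\pf In case (i) we use Lemma \ref{lem:heat} with $a=b=k^{N-1}$, together with Theorem \ref{thm:coul}. In case (ii) we use it with $a=h^{(N-1)/(N-2)}$ and $b=h^{2/(N-2)}$, together with Theorem \ref{thm:iso}. \eop

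\noindent{\bf Example.} For $0<\sigma<1$ the function $|x|^{-\sigma}$ is a positive multiple of $|x|^{-1}*|x|^{1-N-\sigma}$. Hence, for distinct points $a_1,\ldots,a_n$ and constants $m_j>0$, case (i) applies on $\Omega=\R^N\setminus\{a_1,\ldots,a_n\}$ to
\[
\phi=\Bigl(1+\sum_{j=1}^nm_j|x-a_j|^{-\frac{N-2}{N-1}}\Bigr)^{\frac{N-1}{2}},\qquad V=-\frac{\Delta\phi}{\phi}.
\]
Here $|x-a_j|^2V(x)\to((N-2)/2)^2$ as $x\to a_j$, so every pole is critical. The constant in (\ref{free}) is best possible for each such $V$. Indeed, $\phi\to 1$ at infinity, and $(4\pi t)^{N/2}K(t,x,x)\to 1$ as $t\to 0$ for $x\in\Omega$.

\medskip
If the constant is not an issue, $\phi$ need only be defined on $\Omega$, and one can say exactly how much superharmonicity is required.

\begin{proposition}
Let $m=1$ and $s>0$. Assume that $\phi\geq 1$ and that $\phi^s$ is superharmonic in $\Omega$.

\noindent{\rm(i)} If $s>2(N-2)/N$, then $K(t,x,y)\leq C(N,s)\,t^{-N/2}\phi(x)\phi(y)$.

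\noindent{\rm(ii)} If $s\leq 2(N-2)/N$, no such bound holds with a constant depending only on $N$ and $s$. In particular, for $N\geq 4$ there is no such bound for all admissible pairs with $\phi=h$.
\label{prop:dom}
\end{proposition}

\pf (i) We use Lemma \ref{lem:el} with $f=\phi^s$ and $\alpha=(N-2)/(Ns)<1/2$. Then $f^{2\alpha}\leq\phi^2$ and $f^{\alpha q}=\phi^2$. Thus
\[
\cE(w)\geq(1-2\alpha)^2S_N\Bigl(\int|w|^q\phi^2dx\Bigr)^{2/q},
\]
and the bound follows from \cite[Theorem 2.4.2]{D}.

(ii) Take $\Omega=\R^N$, $\phi=h_\delta^{1/s}$ and $V=-\Delta\phi/\phi$, with $h_\delta$ as in (\ref{hd}). Let $u=\phi\zeta$, with the same $\zeta$ as there. As $\delta\to 0$ we have
\[
Q_V(u)\leq C,\qquad M:=\|u\|_2^2\to\infty,\qquad\int u\phi\,dx\leq M+C;
\]
the divergence of $M$ comes from $2(N-2)/s\geq N$. By the spectral theorem and Jensen's inequality, $\langle e^{-tH}u,u\rangle\geq Me^{-tQ_V(u)/M}$. A uniform kernel bound at $t=M$ would give $Me^{-C}\leq C'M^{-N/2}(M+C)^2$, which is false for large $M$. \eop

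The choice $\phi=(D/|x|)^{(N-2)/2}$, $s=2$ in part (i) recovers the estimate of \cite{BFT} for the critical potential on a bounded domain.

In dimension three the heat kernel bound also has a direct proof, which supplies the exact Gaussian factor and needs no regularity of $V$. It uses the cancellation in the Born series exploited by Rodnianski and Schlag \cite{RS}; see \cite{BG} for related Gaussian bounds with Kato class potentials. For measurable $V\geq 0$ we define $K$ by the perturbation series, which is the minimal fundamental solution.

\begin{proposition}
If $N=3$ and $(V,h)$ is admissible, then
\[
K(t,x,y)\leq(4\pi t)^{-3/2}e^{-|x-y|^2/4t}\,h(x)h(y).
\]
\end{proposition}

\pf The function $P_t(r)=(4\pi t)^{-3/2}e^{-r^2/4t}$ has Laplace transform $e^{-r\sqrt\lambda}/(4\pi r)$ in $t$. The time convolution of $P_t(r_0),\ldots,P_t(r_n)$ is therefore $4\pi\ell P_t(\ell)/\prod_i(4\pi r_i)$, where $\ell=r_0+\cdots+r_n$. So the $n$th term of the series is
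\[
\int\frac{4\pi\ell\,P_t(\ell)}{\prod_{i=0}^n4\pi r_i}\,V(z_1)\cdots V(z_n)\,dz_1\cdots dz_n,
\]
where $r_i=|z_i-z_{i+1}|$, $z_0=x$ and $z_{n+1}=y$. We have $P_t(\ell)\leq P_t(|x-y|)$, and each summand of $4\pi\ell$ cancels one factor of the denominator. The term is thus at most
\[
P_t(|x-y|)\sum_{i=0}^n\bigl((GV)^i1\bigr)(x)\,\bigl((GV)^{n-i}1\bigr)(y).
\]
We sum over $n$ and use $\sum_n(GV)^n1\leq h$, which follows by iterating $1+G(Vh)\leq h$. \eop

\section{Bound states}

For $0\leq W\in L^1_{loc}(\R^N)$, let $\cN(V,W)$ be the supremum of the dimensions of the subspaces of $C_c^\infty(\R^N)$ on which $Q_V(u)-\int Wu^2dx$ is negative definite. This counts the negative eigenvalues of $-\Delta-V-W$. Let $L_3$ be the best constant in the Cwikel--Lieb--Rozenblum inequality $\cN(0,W)\leq L_3\int_{\R^3}W^{3/2}dx$.

We shall use the following result of Frank, Lieb and Seiringer \cite{FLS}. If a Dirichlet form on $L^2(\nu)$ satisfies $\cE(w)\geq S\|w\|_{L^q(\nu)}^2$, then the form $\cE(w)-\int Yw^2d\nu$, with $Y\geq 0$, has at most $e^{N/2-1}S^{-N/2}\int Y^{N/2}d\nu$ negative eigenvalues.

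\begin{theorem}
For every admissible pair $(V,h)$,
\[
\cN(V,W)\leq e^{N/2-1}S_N^{-N/2}\int_{\R^N}W^{N/2}h^{N-1}dx .
\]
If $N=3$, the constant can be replaced by that of the free Laplacian:
\[
\cN(V,W)\leq L_3\int_{\R^3}W^{3/2}h^2dx .
\]
\label{thm:clr}
\end{theorem}

\pf We first reduce to regular pairs. Take $(V_j,h_j)$ from Lemma \ref{lem:app}. Then $\min(V_j,V)\to V$ in $L^1_{loc}$. So a finite-dimensional subspace on which $Q_V(u)-\int Wu^2$ is negative definite has the same property for $V_j$ when $j$ is large. Since $h_j\leq h$, it suffices to treat regular pairs. We write $u=hw$.

For the first estimate we apply the result just quoted with
\[
\cE(w)=\int h^2|\nabla w|^2dx,\qquad d\nu=h^{\frac{2}{N-2}}dx,\qquad Y=Wh^{\frac{2(N-3)}{N-2}}.
\]
The required Sobolev inequality is (\ref{wsob}), and $Y^{N/2}d\nu=W^{N/2}h^{N-1}dx$.

Now let $N=3$. Then $h$ is a function $k$ as in Lemma \ref{lem:map}. Let $\Phi$ be the associated diffeomorphism, let $1\leq\lambda_1\leq\lambda_2\leq\lambda_3\leq h$ be the eigenvalues of $D\Phi$, and let $J=\lambda_1\lambda_2\lambda_3\geq h^2$. For $\tilde w=w\circ\Phi^{-1}$ we have
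\[
\int|\nabla\tilde w|^2dy\leq\int\frac{\lambda_2\lambda_3}{\lambda_1}|\nabla w|^2dx\leq\int h^2|\nabla w|^2dx=Q_V(u).
\]
Define $\tilde W$ by $\tilde W\circ\Phi=Wh^2/J$. Then $\int\tilde W\tilde w^2dy=\int Wu^2dx$. Since $u\mapsto\tilde w$ is a linear bijection of $C_c^\infty(\R^3)$, we conclude that
\[
\cN(V,W)\leq\cN(0,\tilde W)\leq L_3\int\tilde W^{3/2}dy=L_3\int W^{3/2}h^3J^{-1/2}dx\leq L_3\int W^{3/2}h^2dx .
\]
This completes the proof. \eop

\noindent{\bf Remark.} Applying the theorem to $(W-\lambda)_+$ and integrating over $\lambda>0$, we obtain for every $\kappa>0$ the Lieb--Thirring inequality
\[
\sum_j|E_j|^\kappa\leq C(N,\kappa)\int_{\R^N}W^{\kappa+N/2}h^{N-1}dx
\]
for the negative min--max values $E_j$ of $-\Delta-V-W$. The constant does not depend on $V$. For the particular potential $((N-2)/2)^2|x|^{-2}$ better weights are known; see \cite{FLS,DFL}.

\end{document}
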